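\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{proposition}[theo]{Proposition}
\newcommand{\cl}{^{\nabla\Delta}}
\newcommand{\fr}[1]{\langle #1\rangle}

\title[Closed upper sets over arbitrary alphabets]{Syntactic rules for the MacNeille completion of the free monoid over an arbitrary ordered alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda^*$ be the monoid of words over an ordered alphabet $\Lambda$, with the Higman ordering. Bandelt and Pouzet showed that four binary rules generate the MacNeille closure of every finite set of words, provided that any two letters with a common lower bound have a meet and an upper bound. We remove all hypotheses on the alphabet. Over every ordered set, three finitary rules generate the closure of each finite set of words, and two rules, one of them infinitary, characterize all closed upper sets. This answers a problem of Bandelt and Pouzet. Their conjecture that the four rules suffice for all well-founded conditional lattices fails in every case not covered by their theorem: if two letters are bounded below but not above, then no system of rules with a bounded number of premises suffices. The conjecture becomes true when the reduction rule is replaced by a simultaneous version.
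\end{abstract}

\maketitle

\section{Introduction}

In a directed graph with loops, the distance between two vertices can be taken to be the set of words coding the zigzags that join them. This is an upper set for the ordering of words studied by Higman \cite{Hi}. Isometric embeddability into a product of zigzags depends on whether these upper sets are closed in the sense of MacNeille; see Jawhari, Misane and Pouzet \cite{JMP} and the survey \cite{KP2}. One would therefore like to recognize a closed upper set from its own words, without computing their common lower bounds.

For this purpose Bandelt and Pouzet \cite{BP} introduced four rules, called cancellation, reduction, permutation and meet, each of which derives a word from two others. (They are recalled in Section 3.) The main result of that paper, Theorem 4.4, is the following.

\smallskip
{\it Suppose that any two letters which are bounded below have a meet and an upper bound. Then the four rules generate the closure of every finite set of words. If the alphabet is also well-founded, they characterize the closed upper sets.}
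\smallskip

The case of two incomparable letters was used by Bandelt, Pouzet and Sa\"{\i}dane \cite{BPS} to determine the absolute retracts among oriented graphs. Two other alphabets that arise from graphs lie beyond this characterization. One is the chain of negative integers, which codes multigraphs. The other codes directed graphs with two-way arcs; it is
$$V=\{\lambda,\mu,\nu\},\qquad \nu<\lambda,\quad \nu<\mu,\quad \lambda\text{ and }\mu\text{ incomparable}.$$
Conjecture 4.6 of \cite{BP} asserts that the four rules characterize the closed upper sets over every well-founded conditional lattice, with $V$ named as the simplest open case. Problem 4.7 asks for a characterization over an arbitrary ordered set.

The conjecture is false for $V$. The common lower bounds of the three words
$$\mu\lambda,\qquad \lambda\lambda\mu,\qquad \lambda\mu\mu$$
are the words below $\lambda$, $\mu$ or $\nu\nu$, so that $\lambda\mu$ belongs to their closure. The words containing both $\lambda$ and $\mu$ form a closed upper set. Remove its minimal element $\lambda\mu$. What remains is an upper set which contains the three words and hence is not closed. Yet it obeys the four rules, because over $V$ cancellation and permutation never apply, while reduction and meet only return words containing $\nu$.

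The example points to the missing rule. A word $x$ belongs to a closed upper set $Z$ whenever $Z$ contains some word $x'$ of the same length, together with all words obtained from $x$ by doubling one letter at a position where $x$ and $x'$ differ. We call this \emph{simultaneous reduction}. Its number of premises is unbounded, and we shall see that this cannot be avoided.

Our main result, Theorem \ref{main}, holds for every ordered alphabet. Simultaneous reduction and two further finitary rules generate the closure of each finite set of words. Simultaneous reduction and one infinitary rule characterize all closed upper sets. The side conditions of the rules refer only to the ordering of letters. The infinitary rule takes a simpler form when there is no infinite antichain of letters, and we determine exactly when finitary rules are enough. The theorem of Bandelt and Pouzet, a corrected form of their conjecture, and characterizations for the two graph alphabets all follow.

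The proof differs from the induction on total length in \cite{BP}. We enlarge a word outside $Z$ until a lower bound of $Z$ can be read off from it. The factorizations used for this are suggested by Jullien's description of ideals of words as finite products \cite{Ju}, which Kabil and Pouzet \cite{KP1} extended to ordered alphabets; those results themselves are not needed. Section 2 fixes the notation, Section 3 presents the rules, and Section 4 contains the main theorem. Section 5 determines how far the four rules, or any rules with boundedly many premises, can reach.

\section{Words and their ordering}

Throughout, $\Lambda$ is a nonempty ordered set, whose elements are called \emph{letters}. We mostly follow the notation of \cite{BP}. The empty word is $\Box$, the length of a word $x$ is $|x|$, and $c(x)$ is the set of letters occurring in $x$. We have $\alpha_1\ldots\alpha_m\le\beta_1\ldots\beta_n$ if there is a strictly increasing map $e$, called an \emph{embedding}, with $\alpha_j\le\beta_{e(j)}$ for all $j$. In particular, a letter is below a word $x$ exactly when it is below some letter of $x$.

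For $Y\subseteq\Lambda^*$, the sets of all lower bounds and of all upper bounds of $Y$ in $\Lambda^*$ are denoted by $Y^\nabla$ and $Y^\Delta$. The \emph{closure} of $Y$ is $Y\cl$, and $Y$ is a \emph{closed upper set} if $Y=Y\cl$. Thus the closed upper sets are the intersections of principal upper sets ${\uparrow}w$; the empty set is one of them. Under reverse inclusion they form the MacNeille completion of $\Lambda^*$.

Two letters are \emph{compatible} if they have a common lower bound in $\Lambda$. If every compatible pair has a meet, $\Lambda$ is a \emph{conditional meet-semilattice}. It is a \emph{conditional lattice} if, moreover, every pair bounded above has a join.

We shall use the familiar greedy test for $w\le x$, where $w=\alpha_0\ldots\alpha_m$. One \emph{reads $x$ against $w$} from left to right, starting in state $0$. In a state $i\le m$ the letter $\alpha_i$ is \emph{awaited}: a letter above $\alpha_i$ leads to state $i+1$, and any other letter leaves the state unchanged. State $m+1$ is never left. The state reached is the length of the longest prefix of $w$ below $x$. Hence $w\le x$ if and only if the reading ends in state $m+1$.

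\begin{lem}\label{greedy}
We have $\alpha_0\ldots\alpha_m\not\le x$ if and only if
$$x\le v_0\gamma_1v_1\ldots\gamma_mv_m$$
for some letters $\gamma_i$ and some words $v_i$ with $\alpha_i\not\le v_i$. In that case the $v_i$ can be chosen to be (possibly empty) factors of $x$.
\end{lem}

\begin{proof}
If the reading of $x$ ends in a state $j\le m$, write $x=v_0\gamma_1v_1\ldots\gamma_jv_j$, where the $\gamma_i$ are the letters at which the state changes. For $i>j$ take any letter $\gamma_i$ and $v_i=\Box$. Conversely, when a word of the displayed form is read, the state after $v_i$ is at most $i$, by induction on $i$.
\end{proof}

\section{The rules}

An upper set $Z$ \emph{obeys} a rule if it contains the conclusion whenever it contains all the premises. Here are the four rules of \cite{BP}, in which $y$ and $z$ are arbitrary words.

\medskip
\noindent{\it (cancellation)} From $y\alpha z$ and $y\beta z$ infer $yz$, if $\alpha,\beta$ are incompatible.

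\smallskip
\noindent{\it (reduction)} From $y\alpha\alpha z$ and $y\gamma z$ infer $y\alpha z$, if $\alpha<\gamma$.

\smallskip
\noindent{\it (permutation)} From $y\alpha\beta z$ and $y\gamma z$ infer $y\beta\alpha z$, if $\alpha,\beta$ are incomparable and below $\gamma$.

\smallskip
\noindent{\it (meet)} From $y\alpha z$ and $y\beta z$ infer $y(\alpha\wedge\beta)z$, if $\alpha,\beta$ are incomparable and have a meet in $\Lambda$.
\medskip

An upper set obeying all four is called \emph{stable}, and $[Y]$ denotes the smallest stable upper set containing $Y$.

To state our rules, we say that a word $t$ \emph{covers} a nonempty set $S$ of letters if every letter below all members of $S$ is below some letter of $t$. This is the same as $t\in S\cl$.

\medskip
\noindent{\it (simultaneous reduction)} Let $x=y_0\alpha_1y_1\ldots\alpha_ny_n$, and let $\gamma_1,\ldots,\gamma_n$ be any letters. From $y_0\gamma_1y_1\ldots\gamma_ny_n$ and the $n$ words obtained from $x$ by replacing one $\alpha_i$ with $\alpha_i\alpha_i$, infer $x$.

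\smallskip
\noindent{\it (exchange)} From $y\alpha\beta z$ and $y\gamma z$ infer $y\beta\alpha z$, for any letters $\alpha,\beta,\gamma$.

\smallskip
\noindent{\it (covering)} From the words $y\gamma z$ $(\gamma\in S)$ infer $ytz$, if $t$ covers $S$.
\medskip

The covering rule restricted to finite sets $S$ is called \emph{finite covering}. Reduction and permutation are instances of the first two rules, and cancellation and meet are instances of covering with $|S|=2$.

Covering also has a version acting at $n\ge1$ places. A tuple of letters $(\delta_1,\ldots,\delta_n)$ \emph{hits} a tuple of words $v=(v_1,\ldots,v_n)$ if $\delta_i\le v_i$ for some $i$. A tuple $t$ of words \emph{covers} a set $R$ of such tuples if every tuple of letters that hits all members of $R$ also hits $t$. This depends only on the ordering of $\Lambda$ and on which letters occur in each coordinate. Given words $y_0,\ldots,y_n$, put $y[v]=y_0v_1y_1\ldots v_ny_n$.

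\medskip
\noindent{\it (simultaneous covering)} Let $R$ contain, for each $i$, a tuple with a single letter in coordinate $i$ and $\Box$ elsewhere. From the words $y[v]$ $(v\in R)$ infer $y[t]$, if $t$ covers $R$.
\medskip

With $n=1$, the choice $R=S$ gives the covering rule, and the choice $R=\{\gamma,\alpha\beta\}$, $t=\beta\alpha$ gives the exchange rule.

\begin{lem}\label{sound}
Every closed upper set obeys all the rules above.
\end{lem}

\begin{proof}
It suffices to check the two simultaneous rules for a set ${\uparrow}w$ with $w\neq\Box$. All words are read against $w$.

Suppose that the premises of simultaneous reduction are above $w$, but $x$ is not. In the reading of $x$ the state increases at every $\alpha_i$, since otherwise doubling $\alpha_i$ would not change the final state. No letter increases the state by more than one. By induction on $i$, the state after $y_0\gamma_1y_1\ldots\gamma_iy_i$ is therefore at most the state after $y_0\alpha_1y_1\ldots\alpha_iy_i$. For $i=n$ this is a contradiction.

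Now suppose that the premises of simultaneous covering are above $w$, and put $x=y_0\ldots y_n$. If $w\le x$, then $w\le y[t]$. Otherwise let $\delta_i$ be the letter awaited after $y_0\ldots y_{i-1}$. If $\delta=(\delta_1,\ldots,\delta_n)$ does not hit $v$, then inserting the $v_i$ changes no state, so that $w\not\le y[v]$. Hence $\delta$ hits all members of $R$, and so $\delta_i\le t_i$ for some $i$. By the condition on $R$, inserting a suitable single letter at place $i$ turns $x$ into a word above $w$. Inserting $\delta_i$ there increases the state by one, which is as much as any letter can do. So this also gives a word above $w$, and that word is below $y[t]$.
\end{proof}

Let $Z$ be an upper set and $ysz\notin Z$. We call the displayed occurrence of the factor $s$ \emph{critical} if $yssz\in Z$. A critical factor is nonempty. It stays critical when $y$ and $z$ are enlarged, as long as the whole word stays outside $Z$. Simultaneous reduction says that critical letters can be replaced by arbitrary letters without entering $Z$. The exchange rule extends this to longer factors.

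\begin{lem}\label{square}
Let $Z$ be an upper set obeying simultaneous reduction and exchange. If $y_0s_1y_1\ldots s_ny_n\notin Z$ and all the $s_i$ are critical, then
$$y_0\gamma_1y_1\ldots\gamma_ny_n\notin Z\quad\text{for all letters }\gamma_1,\ldots,\gamma_n.$$
\end{lem}

\begin{proof}
First let $s$ be critical in $ysz\notin Z$, let $\gamma$ be a letter, and put
$$E=\{s'\in\Lambda^*: s\le s'\text{ and } ys'z\notin Z\}.$$
We claim that some $s'\in E$ contains either $\gamma$ or a letter that is critical in $ys'z$. Suppose not. Then no member of $E$ contains $\gamma$, and $E$ is preserved by doubling letters.

Let $p\alpha\beta q\in E$ and $s\le p\beta\alpha q$. The word $p\alpha\gamma\beta q$ is above $s$ and contains $\gamma$, whence $(yp\alpha)\gamma(\beta qz)\in Z$. If $yp\beta\alpha qz$ were in $Z$, then so would be $(yp\alpha)\beta\alpha(\beta qz)$, and by exchange $(yp\alpha)\alpha\beta(\beta qz)$. This is impossible because $p\alpha\alpha\beta\beta q\in E$. Thus $E$ is also preserved by transposing adjacent letters, provided that the result is above $s$.

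Consequently, if $s'\in E$ and $\alpha\in c(s')$, then $s'\alpha\in E$: double an occurrence of $\alpha$ and move the new copy to the right end. Starting from $s\in E$ we obtain $ss\in E$, although $s$ is critical. This proves the claim.

Apply the claim to $s_1,\ldots,s_n$ in turn. We get a word $y_0s'_1y_1\ldots s'_ny_n\notin Z$ in which each $s'_i$ contains $\gamma_i$ or a critical letter. In each $s'_i$ not containing $\gamma_i$, replace one critical letter by $\gamma_i$. By simultaneous reduction the resulting word is outside $Z$, and it is above $y_0\gamma_1y_1\ldots\gamma_ny_n$.
\end{proof}

\section{Closed upper sets over an arbitrary alphabet}

For the next two lemmas, fix a nonempty upper set $Z$ obeying simultaneous reduction and exchange, and a word $x\notin Z$. We are looking for a lower bound of $Z$ that is not below $x$.

A \emph{frame of size $m$} is a factorized word
$$u_0s_1u_1\ldots s_mu_m$$
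which is above $x$ and outside $Z$, and in which $s_1,\ldots,s_m$ are critical. The word $x$ is a frame of size $0$. If there is a frame of size $m$, then by Lemma \ref{square} no word of length $m$ lies in $Z$. Since $Z$ is a nonempty upper set, the sizes of frames are bounded. Let $m$ be the largest size, and fix the factors $s_1,\ldots,s_m$ of one frame of that size.

Tuples of words will now be indexed by $0,\ldots,m$, and are multiplied and compared coordinatewise. Write
$$\fr u=u_0s_1u_1\ldots s_mu_m,$$
and call $u$ \emph{admissible} if this is a frame. If $u$ is admissible and $u\le r$, then $r$ is admissible exactly when $\fr r\notin Z$. For admissible $u$, let $G_i(u)$ be the set of letters $\gamma$ such that replacing $u_i$ by $u_i\gamma$ turns $\fr u$ into a word of $Z$. These sets grow with $u$.

\begin{lem}\label{admissible}
Let $u$ be admissible.
\begin{enumerate}[(a)]
\item Every power $u^k$ $(k\ge1)$ is admissible.
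\item If $\emptyset\ne S\subseteq G_i(u)$ and $Z$ obeys the covering rule for $S$, then $u_i$ does not cover $S$.
\item If $y\in Z$ and $\alpha_0\ldots\alpha_m\not\le y$, then there is a tuple $v$ of factors of $y$, not hit by $(\alpha_0,\ldots,\alpha_m)$, with $\fr{uv}\in Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) No $u_i$ is critical in $\fr u$, for otherwise we would have a frame of size $m+1$. So squaring one coordinate preserves admissibility. Repeated squaring gives an admissible tuple above $u^k$, whence $\fr{u^k}\notin Z$.

(b) Otherwise the covering rule, applied at the right end of $u_i$, would show that $u_i$ is critical.

(c) Take $v$ and $\gamma_1,\ldots,\gamma_m$ from Lemma \ref{greedy}, applied to $y$. If $\fr{uv}\notin Z$, then $uv$ is admissible, and Lemma \ref{square} gives $u_0v_0\gamma_1u_1v_1\ldots\gamma_mu_mv_m\notin Z$. But this word is above $y$.
\end{proof}

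\begin{lem}\label{frame}
Let $Y$ be a finite nonempty subset of $Z$. There are a finite set $\Sigma\subseteq\Lambda$ with $Y\subseteq\Sigma^*$ and an admissible tuple $u$ such that
\begin{enumerate}[(a)]
\item each set $S_i=\Sigma\setminus c(u_i)$ is a nonempty subset of $G_i(u)$;
\item if $(\alpha_0,\ldots,\alpha_m)\in\Lambda^{m+1}$ does not hit $u$, then $\alpha_0\ldots\alpha_m\not\le x$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Sigma$ consist of the letters occurring in $Y$ or in the frame from which the $s_i$ were taken. Among the admissible tuples of words over $\Sigma$, choose $u$ with $\sum_i|c(u_i)|$ as large as possible. Then inserting a letter of $S_i$ at either end of $u_i$ turns $\fr u$ into a word of $Z$. If $S_i$ were empty, a power of $u_i$ would be above a word of $Y$, contrary to Lemma \ref{admissible}(a). This proves (a).

For $1\le i\le m$, let $p_i$ be the longest prefix of $s_i$ with all its letters in $c(u_{i-1})$. If $p_i=s_i$, put $\xi_i=q_i=\Box$. Otherwise write $s_i=p_i\xi_iq_i$ with $\xi_i\in S_{i-1}$. We claim that $c(q_i)\subseteq c(u_i)$. Suppose that $q_i$ contains a letter $\eta\in S_i$. Then
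$$\xi_is_i\le(p_i\xi_i)(p_i\xi_i)q_i\qquad\text{and}\qquad s_i\eta\le p_i\xi_iq_iq_i.$$
By the choice of $u$, both $p_i\xi_i$ and $q_i$ are therefore critical in $\fr u$. This gives a frame of size $m+1$, a contradiction. Now
$$x\le\fr u=(u_0p_1)\,\xi_1\,(q_1u_1p_2)\,\xi_2\ldots\xi_m\,(q_mu_m),$$
where each $\xi_i$ has length at most one and the bracket containing $u_i$ involves only letters of $u_i$. Assertion (b) follows from Lemma \ref{greedy}.
\end{proof}

Call $\Lambda$ \emph{compact} if a word which covers a nonempty set of letters always covers a finite nonempty subset of it. Finite alphabets are compact. So are well-founded conditional meet-semilattices: either some finite subset of $S$ has no lower bound, or a minimal element among the meets of finite nonempty subsets of $S$ is the meet of $S$.

\begin{theo}\label{main}
Let $\Lambda$ be any ordered alphabet.
\begin{enumerate}[(a)]
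\item For every finite $Y\subseteq\Lambda^*$, the closure $Y\cl$ is the smallest upper set containing $Y$ that obeys simultaneous reduction, exchange, and finite covering.
\item An upper set of $\Lambda^*$ is closed if and only if it obeys simultaneous reduction and simultaneous covering.
\item If $\Lambda$ has no infinite antichain, then an upper set is closed if and only if it obeys simultaneous reduction, exchange, and covering.
\item If $\Lambda$ is compact, then an upper set is closed if and only if it obeys the three rules in {\rm(a)}. If $\Lambda$ is not compact, then no system of rules with finitely many premises each characterizes the closed upper sets.
\end{enumerate}
\end{theo}

\begin{proof}
Closed upper sets obey all the rules by Lemma \ref{sound}, and the empty set is closed. In (a), assume $Y\ne\emptyset$ and let $Z$ be the smallest upper set described there. In (b), (c) and the first part of (d), let $Z$ be a nonempty upper set obeying the stated rules, and let $Y$ consist of any one of its words. In each case $Z$ obeys simultaneous reduction and exchange. Fix $x\notin Z$, and take $\Sigma$, $u$ and the sets $S_i$ from Lemma \ref{frame}.

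\medskip
\noindent{\bf (a)} By Lemma \ref{admissible}(b), each $S_i$ has a lower bound $\alpha_i\in\Lambda$ with $\alpha_i\not\le u_i$. The word $w=\alpha_0\ldots\alpha_m$ is not below $x$, by Lemma \ref{frame}(b). Suppose that $w\not\le y$ for some $y\in Y$. Lemma \ref{admissible}(c) gives words $v_i\in\Sigma^*$ with $\alpha_i\not\le v_i$ and $\fr{uv}\in Z$. No letter of $v_i$ lies in $S_i$, so $c(v_i)\subseteq c(u_i)$. Hence $uv\le u^k$ for large $k$, contrary to Lemma \ref{admissible}(a). Thus $w\in Y^\nabla$ and $x\notin Y\cl$. This proves $Z=Y\cl$.

\medskip
For the remaining parts put $R=\{v:\fr{uv}\in Z\}$. It is enough to show that
\begin{equation}\label{goal}
\text{some tuple $(\alpha_0,\ldots,\alpha_m)$ hits all members of $R$ but does not hit $u$.}
\end{equation}
Indeed, $\alpha_0\ldots\alpha_m$ is then in $Z^\nabla$ by Lemma \ref{admissible}(c), and it is not below $x$ by Lemma \ref{frame}(b). Hence $x\notin Z\cl$.

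\medskip
\noindent{\bf (b)} Consider the $m+1$ places at the right ends of the $u_i$ in $\fr u$. By Lemma \ref{frame}(a), $R$ contains the single-letter tuples required for simultaneous covering. Since $\fr{uu}\notin Z$, the tuple $u$ does not cover $R$. This is \eqref{goal}.

\medskip
\noindent{\bf (c)} Suppose that \eqref{goal} fails. We construct an infinite antichain. For admissible $r\ge u$, call a letter an \emph{$i$-bound} of $r$ if it is below all members of $G_i(r)$ but not below $r_i$. Such letters exist by Lemma \ref{admissible}(b). If $r\le r'$ are admissible, then every $i$-bound of $r'$ is an $i$-bound of $r$.

Starting from $r=u$, we enlarge $r$ in rounds, always keeping it admissible. A round begins with the choice of an $i$-bound $\alpha_i$ of the current tuple for $i=0,\ldots,m$ in turn. If there is one outside $G_i(r)$, we choose it and append it to $r_i$. Otherwise every $i$-bound is the least element of $G_i(r)$. Then there is just one, we take it as $\alpha_i$, and we leave $r$ unchanged. In this second case $\alpha_i$ remains an $i$-bound of all later tuples, since these have $i$-bounds and no other letter can be one.

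The tuple $(\alpha_0,\ldots,\alpha_m)$ does not hit $u$. As \eqref{goal} fails, there is some $v\in R$ which it does not hit either, and we have $\fr{rv}\in Z$. Append the letters of $v$ to the respective coordinates of $r$, one at a time, and stop just before $\fr r$ would enter $Z$. This ends the round. For the tuple $r$ now reached there are an index $i$ and a letter $\gamma$ of $v_i$ with $\gamma\in G_i(r)$. We say that the round \emph{ends at $i$}.

Since $\alpha_i\not\le\gamma$, the letter $\alpha_i$ was chosen in the first case, so it occurs in $r_i$. Any letter $\beta$ chosen for the index $i$ in a later round is an $i$-bound of $r$. Thus $\beta\not\le\alpha_i$, and also $\alpha_i\not\le\beta$ because $\beta\le\gamma$. Infinitely many rounds end at one and the same index $i$. The letters $\alpha_i$ chosen in these rounds form an infinite antichain.

\medskip
\noindent{\bf (d)} Let $\Lambda$ be compact. By Zorn's lemma there is a maximal tuple $(A_0,\ldots,A_m)$ of sets of letters such that $P=A_0^*\times\cdots\times A_m^*$ is disjoint from $R$. The set $F_i=\Lambda\setminus A_i$ is nonempty, as it contains $S_i$.

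Every $\gamma\in F_i$ belongs to $G_i(uv)$ for some $v\in P$. Otherwise, for all $v\in P$, appending $\gamma$ to coordinate $i$ of $uv$ would give an admissible tuple. All powers of these tuples would be admissible, and $\gamma$ could be added to $A_i$.

By multiplying finitely many such tuples $v$, we see that every finite nonempty $S\subseteq F_i$ is contained in $G_i(uv)$ for some $v\in P$. By Lemma \ref{admissible}(b), $S$ is not covered by $u_iv_i$, and hence not by $u_i$. By compactness, $u_i$ does not cover $F_i$. So $F_i$ has a lower bound $\alpha_i\in\Lambda$ with $\alpha_i\not\le u_i$. A tuple not hit by $(\alpha_0,\ldots,\alpha_m)$ lies in $P$ and thus outside $R$. This is \eqref{goal}.

Finally, suppose that $t$ covers $S$ but no finite nonempty subset of $S$. The union of the closures of these finite subsets is a directed union of closed upper sets. It therefore obeys every finitary rule that holds for closed upper sets. It contains $S$ but not $t$, so it is not closed.
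\end{proof}

\section{The scope of the four rules}

The two hypotheses in the theorem of Bandelt and Pouzet turn out to have separate roles. Meets yield finite covering, and upper bounds yield simultaneous reduction.

\begin{lem}\label{derive}
Let $Z$ be a stable upper set.
\begin{enumerate}[(a)]
\item If all compatible pairs of letters have meets, then $Z$ obeys exchange and finite covering.
\item If all compatible pairs of letters have upper bounds, then $Z$ obeys exchange and simultaneous reduction.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with exchange. Let $y\alpha\beta z$ and $y\gamma z$ be in $Z$. If $\alpha$ is incompatible with $\gamma$, cancellation applied to $y\alpha\beta z$ and $y\gamma\beta z$ gives $y\beta z\in Z$, whence $y\beta\alpha z\in Z$. The case where $\beta$ is incompatible with $\gamma$ is similar. In the remaining case we may assume $\alpha,\beta\le\gamma$. In (a), the meet rule lets us replace $\alpha$ by $\alpha\wedge\gamma$ and then $\beta$ by $\beta\wedge\gamma$. In (b), we enlarge $\gamma$ twice. If $\alpha$ and $\beta$ are now incomparable, the permutation rule applies. Otherwise let $\delta$ be the larger of them. Then $y\delta\delta z\in Z$, and $y\delta z\in Z$ follows by reduction or because $\delta=\gamma$. Hence $y\beta\alpha z\in Z$.

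For finite covering in (a), apply the meet rule to the members of $S$ one after another. If an incompatible pair appears, cancellation gives $yz\in Z$. Otherwise we arrive at $y(\bigwedge S)z\in Z$, and $\bigwedge S$ is below every word covering $S$.

For simultaneous reduction in (b), we use induction on $n$, the case $n=0$ being trivial. Assume that the premises lie in $Z$, and let $x(s)$ be the word obtained from $x$ by replacing $\alpha_n$ with the word $s$. If $s$ is above both $\alpha_n$ and $\gamma_n$, then the induction hypothesis, applied to $\alpha_1,\ldots,\alpha_{n-1}$, gives $x(s)\in Z$. We also have $x(\alpha_n\alpha_n)\in Z$. If $\alpha_n$ and $\gamma_n$ are incompatible, take $s=\alpha_n\gamma_n$ and obtain $x\in Z$ by cancellation. If they are compatible, let $s$ be a letter above both. Then either $s=\alpha_n$, or reduction gives $x\in Z$.
\end{proof}

This lemma and parts (a) and (d) of Theorem \ref{main} give back \cite[Theorem 4.4]{BP}. Using only part (a) of the lemma, we obtain the corrected form of the conjecture.

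\begin{cor}\label{corrected}
Let $\Lambda$ be a conditional meet-semilattice. The closure of a finite set of words is the smallest upper set containing it that obeys cancellation, simultaneous reduction, permutation, and meet. If $\Lambda$ is well-founded, these rules characterize the closed upper sets.\qed
\end{cor}

The two graph alphabets are settled as well.

\begin{cor}
Over $V$, an upper set is closed if and only if it obeys meet and simultaneous reduction. Over a chain, an upper set is closed if and only if it obeys reduction and covering. For the negative integers, covering amounts to the following rule: from the words $y\gamma z$ for all letters $\gamma$, infer $yz$.
\end{cor}

\begin{proof}
Over $V$, cancellation and permutation are vacuous, so Corollary \ref{corrected} applies. Over a chain, the meet rule is vacuous too, and we use Lemma \ref{derive}(b) and Theorem \ref{main}(c). A nonempty set of negative integers either has a least element, in which case covering is trivial, or has members below every letter.
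\end{proof}

We show next that the conjecture cannot be repaired by adding binary rules, or rules of any fixed arity. For $k\ge1$, call a set of words \emph{$k$-closed} if it contains the closure of each of its subsets with at most $k$ elements. Such a set is an upper set, and it obeys every rule with at most $k$ premises that holds for closed upper sets. In particular, $2$-closed sets are stable.

\begin{theo}\label{arity}
Suppose that $\Lambda$ has two compatible letters without a common upper bound. Then for every $k\geq1$ there are a $k$-closed set $Z$ and a finite set $Y\subseteq Z$ with $Y\cl\not\subseteq Z$.
\end{theo}

\begin{proof}
Let $\lambda,\mu$ be the two letters, and let $\nu$ be below both. Put $n=k+1$ and $L=2n$, and consider the words
$$x=(\lambda\mu)^n,\quad x'=(\mu\lambda)^n,\quad a=(\lambda\mu)^{n-1}\lambda,\quad a'=(\mu\lambda)^{n-1}\mu.$$
Both $a$ and $a'$ are below $x$ and below $x'$. For each of the $n$ odd numbers $p$ with $1\le p<L$, put $w_p=\nu^{p-1}\mu\nu^{L-p}$. Every $w_p$ is below $x'$, and none is below $x$. Hence the set
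$$Z={\uparrow}a\cap{\uparrow}a'\cap\bigcup_p{\uparrow}w_p$$
contains $x'$ but not $x$.

\smallskip
\noindent{\bf Claim.} {\it Let $y$ be above $a$ and $a'$, and let exactly $L+d$ of its letters be above $\nu$. If $d\ge1$, then $y$ is above all the $w_p$ with at most one exception. If $d=0$, then $y$ is above all of them or none.}
\smallskip

Deleting the other letters, we may assume that $y=\eta_1\ldots\eta_{L+d}$ with all $\eta_j\ge\nu$. Then $w_p\le y$ exactly when one of $\eta_p,\ldots,\eta_{p+d}$ is above $\mu$. Let $p$ be the least odd index with $w_p\not\le y$; if there is none, we are done. Take an embedding $e$ of $a'$ into $y$. The differences $e(j)-j$ are nondecreasing and lie between $0$ and $d+1$. The $p$-th letter of $a'$ is $\mu$, so $e(p)>p+d$. Therefore
$$e(j)=j+d+1\qquad(p\le j<L).$$

Let $d\ge1$. For odd $q>p$, the letter in position $e(q-2)=q+d-1$ is above $\mu$, and this position lies between $q$ and $q+d$. So $w_q\le y$.

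Let $d=0$. For odd $q>p$, the letter $\eta_q=\eta_{e(q-1)}$ is above $\lambda$ and hence not above $\mu$. So $w_q\not\le y$. It remains to show that $p=1$. Suppose $p\geq 3$, and take an embedding $f$ of $a$ into $y$. Letter number $p-1$ of $a$ is $\mu$, and $\eta_p$ is not above $\mu$. As $f(p-1)\le p$, we get $f(p-1)=p-1$ and hence $f(1)=1$. Then $\eta_1\ge\lambda$ and $w_1\not\le y$, contrary to the choice of $p$. This proves the claim.

\smallskip
By the claim, each word of $Z$ is above at least $n-1$ of the $w_p$. For any $k$ words of $Z$ there is thus one $w_p$ below them all, and their closure lies in ${\uparrow}a\cap{\uparrow}a'\cap{\uparrow}w_p\subseteq Z$. So $Z$ is $k$-closed.

Let $Y$ consist of $x'$ and the $L$ words obtained by doubling one letter of $x$. The claim with $d=1$ shows that $Y\subseteq Z$. By simultaneous reduction, $x\in Y\cl$.
\end{proof}

Thus Conjecture 4.6 of \cite{BP} holds for a well-founded conditional lattice only when all compatible pairs are bounded above, that is, only in the cases already proved there. The same condition governs the closedness of finitely generated lower sets \cite[Lemma 3.3]{BP}. Once it holds, the question of bounded arity can be answered as follows.

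\begin{cor}
Over any alphabet, $[Y]=Y\cl$ holds for all finite sets of words if and only if it holds for all finite sets of letters and all compatible pairs are bounded above.

Assume further that the common lower bounds of any two letters form a finitely generated lower set of $\Lambda$, as is the case for finite alphabets and conditional meet-semilattices. Then:
\begin{enumerate}[(a)]
\item $[Y]=Y\cl$ for all finite $Y$ if and only if every compatible pair has a meet and an upper bound.
\item There is a $k$ such that every $k$-closed set contains the closures of all its finite subsets if and only if every compatible pair has an upper bound. In that case $k=2$ will do.
\end{enumerate}
\end{cor}

\begin{proof}
Upper bounds are necessary in all three statements by Theorem \ref{arity}. Assume that they exist. By Lemma \ref{derive}(b) and Theorem \ref{main}(a), a stable set $Z$ contains the closures of its finite subsets as soon as it obeys finite covering. So fix words $y,z$, put $Z'=\{s:ysz\in Z\}$, and let $t$ cover a finite nonempty set $S\subseteq Z'$ of letters. The set $Z'$ is stable. If $[S]=S\cl$, then $t\in Z'$. This proves the first statement.

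(a) Meets are sufficient by Lemma \ref{derive}(a). Conversely, let $\alpha,\beta$ be compatible letters without a meet, and let $\delta_1,\ldots,\delta_r$ generate their common lower bounds. Let $G$ be the set of letters above all the $\delta_j$. Any two members of $G$ are compatible, and their meet is in $G$ if it exists. It follows that the words containing a letter of $G$ form a stable upper set. This set contains $\alpha$ and $\beta$. It does not contain $\delta_1\ldots\delta_r\in\{\alpha,\beta\}\cl$, since a letter $\delta_j\in G$ would be the meet of $\alpha$ and $\beta$.

(b) Let $Z$ be $2$-closed. We prove $t\in Z'$ by induction on $|S|$, the case $|S|\le2$ being clear. Choose $\gamma\in S$. The common lower bounds of $S\setminus\{\gamma\}$ are generated by finitely many letters $\delta_1,\ldots,\delta_r$, and $\delta_1\ldots\delta_r\in Z'$ by induction. The word $t$ covers each pair $\{\delta_j,\gamma\}$, and every word containing $\gamma$ is in $Z'$. We can therefore replace the $\delta_j$ by $t$ one at a time, which gives $t^r\in Z'$. If $t\notin Z'$, then some power $s$ of $t$ satisfies $s\notin Z'$ and $ss\in Z'$. Lemma \ref{square} then yields $\gamma\notin Z'$, a contradiction.
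\end{proof}

\section{Final remark}

By Theorem \ref{main}, covering at a single place is enough for compact alphabets and for alphabets without infinite antichains. In general no fixed number of places is enough. Let $\Lambda$ consist of the topological closures in $\mathbb R$ of all nonempty sets of rational numbers, ordered by inclusion. Its greatest letter is $\top=\mathbb R$.

\begin{proposition}
Over this alphabet there is, for every $n\ge1$, an upper set which obeys simultaneous reduction, and simultaneous covering at up to $n$ places, but is not closed.
\end{proposition}

\begin{proof}
Regard $\Lambda$ as part of the alphabet of all nonempty subsets of $\mathbb R$. Let $H$ be the set of all $r\in\mathbb R^{n+1}$ with $r_0+\cdots+r_n=\sqrt2$, and let $w_r$ be the word $\{r_0\}\ldots\{r_n\}$ over the larger alphabet. Put
$$Z=\{z\in\Lambda^*: w_r\le z\text{ for all }r\in H\}.$$
By Lemma \ref{sound} for the larger alphabet, $Z$ obeys simultaneous reduction.

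Consider an instance of simultaneous covering over $\Lambda$ at $l\le n$ places, with premises in $Z$, and suppose that $y[t]\notin Z$. Call $(j,\gamma)$ an \emph{incidence} of $r$ if $\gamma$ occurs in $y[t]$ and $r_j\in\gamma$. Among all $r\in H$ with $w_r\not\le y[t]$, choose one with the fewest incidences. Letters are closed sets, so every $r'\in H$ near enough to $r$ has no new incidences. Hence $w_{r'}\not\le y[t]$, and by minimality $r'$ has the same incidences as $r$. The readings of $y_0\ldots y_l$ against $w_r$ and $w_{r'}$ thus pass through the same states. At most $n$ of the states $0,\ldots,n$ occur at the $l$ places, so we can choose $r'$ with the corresponding coordinates rational. The letters awaited at these places then belong to $\Lambda$. The proof of Lemma \ref{sound} applies the covering condition only to this tuple of letters, so it gives $w_{r'}\le y[t]$, a contradiction.

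To see that $Z$ is not closed, let $w=\alpha_0\ldots\alpha_n\in\Lambda^*$. Choose rational numbers $q_i\in\alpha_i$ and $\varepsilon>0$ with $(n+1)\varepsilon<|q_0+\cdots+q_n-\sqrt2|$. Put
$$\beta_i=\mathbb R\setminus(q_i-\varepsilon,q_i+\varepsilon)\in\Lambda,\qquad z=\beta_0\top\beta_1\ldots\top\beta_n.$$
By Lemma \ref{greedy}, $w\not\le z$. Every $r\in H$ has a coordinate $r_i\in\beta_i$, and then $w_r\le\top^i\beta_i\top^{n-i}\le z$. So $z\in Z$ and $w\notin Z^\nabla$. All lower bounds of $Z$ in $\Lambda^*$ therefore have length at most $n$, whence $\top^n\in Z\cl$. But $\top^n$ is too short to belong to $Z$.
\end{proof}

\end{document}
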